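\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\items}{\mathcal{M}}
\newcommand{\ialloc}{\mathbf{a}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\PROP}{\mathrm{PROP}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\avgEF}{\mathrm{avg}\text{-}\mathrm{EF}}

\title{The Exact Fairness of Normalized $p$-Means\\ for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eckart, Psomas, and Verma showed that minimizing the $p$-mean of normalized disutilities, for $p\ge2$, divides indivisible chores between two additive agents in an $\EF1$ and Pareto efficient way. They left open whether $p\ge n$ gives fair allocations for $n$ agents. We settle this question. For all $n$, $k$, and $p$, the optimal allocations are guaranteed to be proportional up to $k$ chores ($\PROP k$) if and only if $p\ge n$ and $n\le 4k-1$. They are guaranteed to be envy-free up to $k$ chores against the average of the other bundles if and only if $p\ge n$ and $n\le4k-2$; the two-agent theorem is the case $n=2$, $k=1$. We also find the exact worst-case approximation to $\PROP k$ for all $n$, $k$, and $p\ge2$.

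No continuous, increasing objective of the normalized disutilities beats either bound on $n$, and for $n\ge3$ no increasing objective guarantees any approximation to $\EF k$. For divisible chores, we replace the known $n^{1/p}$ approximation to proportionality by the exact factor, which equals $1$ precisely when $p\ge n$. Finally, for divisible goods and chores, we characterize the smooth additive objectives (concave and convex, respectively) that are proportional.
\end{abstract}

\section{Introduction}

We study how fairly items can be divided among $n$ agents with additive preferences by optimizing a single objective. Such rules are easy to describe, and they are automatically Pareto efficient ($\PO$). For goods, the Nash welfare is the standard example: its integral maximizers are envy-free up to one item ($\EF1$)~\cite{CKM}.

For chores, Eckart, Psomas, and Verma~\cite{EPV} proved that no function of the raw disutilities plays this role. They proposed to scale each agent's total cost to $1$ and then minimize a $p$-mean. For two agents and $p\ge2$, this produces $\EF1$ allocations of indivisible chores. For $n$ agents they obtained an $n^{1/p}$ approximation to proportionality when chores are divisible, and showed that proportionality up to one chore ($\PROP1$) fails when chores are indivisible and $p<n$. They left open the range $p\ge n$. They also asked whether another objective gives $\EF1$ for $n>2$, and which objectives are fair in general.

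Our results can be summarized as follows.
\begin{quote}
\emph{Once $p\ge n$, the normalized $p$-mean is exactly proportional for divisible chores, and proportional up to $\lfloor n/4\rfloor+1$ chores for indivisible ones. No smaller $p$ achieves this, and no continuous, increasing objective of the normalized disutilities can remove fewer chores.}
\end{quote}

\subsection{Our Contributions}

Call an allocation of chores \emph{$p$-optimal} if it minimizes the normalized $p$-mean of disutilities. For $p>1$, our bounds involve two quantities:
\begin{equation}\label{eq:rhosigma}
\rho(n,p)=\begin{cases}\frac1p\left(\frac{p-1}{n-1}\right)^{1-1/p}&\text{if }p\le n,\\[3pt] \frac1n&\text{if }p\ge n,\end{cases}
\qquad\quad
\sigma(p,k)=\max_{m\in\mathbb Z,\ m>k}\ \frac{1-k/m}{\left(m^p-(m-1)^p\right)^{1/p}} .
\end{equation}
Table~\ref{tab} compares our results with the earlier ones.

\begin{table}[t]
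\centering\small
\caption{Guarantees for chores. The first three rows concern $p$-optimal allocations. The last concerns continuous, increasing objectives of the normalized disutilities.}\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
&\textbf{Eckart et al.~\cite{EPV}}&\textbf{This paper}\\
\midrule
Divisible& $n^{1/p}$-$\PROP$; not $\PROP$ if $p<n$& exact factor $n\rho(n,p)$ for $p>1$\\
\midrule
Indivisible,& $n=2$: $\EF1$ iff $p\ge2$& $\avgEF k$ iff $p\ge n$ and $n\le4k-2$\\
exact& $n>2$: not $\PROP1$ if $p<n$& $\PROP k$ iff $p\ge n$ and $n\le 4k-1$\\
\midrule
Indivisible,& ---& exact $\PROP k$ factor for $p\ge2$:\\
approximate&& $n\max\{\rho(n,p),\sigma(p,k)\}$\\
\midrule
Any objective& ---& not $\PROP k$ if $n\ge4k$\\
&& not $\beta$-$\EF k$ if $n\ge3$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Dividing Goods}
In Section~\ref{sec:goods} we consider maximizing $\sum_if(u_i)$, where $f$ is concave and the $u_i$ are normalized utilities for divisible goods. This guarantees proportionality if and only if the maximum of $yf'(y)$ on $[1/n,1]$ is attained at $1/n$ (Theorem~\ref{thm:goods}).

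\paragraph{Dividing Chores}
Section~\ref{sec:chores} contains our main results. An allocation is $\EF k$ \emph{on average} ($\avgEF k$) if each agent, after dropping $k$ chores, finds her bundle no worse than the average of the other bundles. This notion lies between $\EF k$ and $\PROP k$, and it equals $\EF k$ for two agents. Theorem~\ref{thm:main} determines all triples $(n,p,k)$ for which $p$-optimal allocations are always $\PROP k$, and all those for which they are always $\avgEF k$. In particular, $p\ge n$ guarantees $\PROP1$ for three agents, while no real $p$ does so for four or more. Theorem~\ref{thm:ratio} gives the exact approximation factor for every $p\ge2$. For $1<p<2$ we determine the factor only up to $2^{1/p}$, and we show that the formula for $p\ge2$ can fail there.

The limits on $n$ apply to every continuous, increasing objective of the normalized disutilities (Theorem~\ref{thm:noprop}). Moreover, for $n\ge3$ no increasing objective controls pairwise envy, however each agent's costs are normalized (Theorem~\ref{thm:noenvy}). Thus the two-agent theorem cannot be extended without a relaxation such as averaging. For divisible chores, we characterize the proportional additive convex objectives (Theorem~\ref{thm:char}) and find the exact factor for $p$-means (Theorem~\ref{thm:div}).

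\subsection{Related Work}

Apart from~\cite{EPV}, the closest work is by Chen and Liu~\cite{CL}. They show that the leximin rule on normalized costs, the analogue of $p=\infty$, is $\PROP1$ for three or four agents but not for five. Like them, we start by moving a chore to an agent who envies nobody. For finite $p$ the loss of one agent must be weighed against the gain of the other, and most of our work goes into solving the resulting extremal problem.

Mahara~\cite{Mah} proved that $\EF1$ and $\PO$ allocations of chores exist for any number of agents, and Br\^anzei and Sandomirskiy~\cite{BS} obtained $\PROP1$ and $\PO$ allocations by rounding market equilibria. Neither construction minimizes a fixed objective of the normalized disutilities over integral allocations. Our impossibility results show that, for general $n$, no continuous and increasing objective of this kind can replace them.

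For indivisible goods, Nash welfare is the only welfarist rule that is $\EF1$~\cite{YS}, or even $\PROP k$~\cite{CST}. It is also the only additive welfarist rule that is $\EF1$ on normalized instances with $n\ge3$~\cite{CSY}. For divisible goods, Segal-Halevi and Sziklai~\cite{SS} prove proportionality when $yf'(y)$ is non-increasing. Theorem~\ref{thm:goods} weakens this to a condition that is also necessary.

\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ agents and a finite set $\items$ of items, all of which must be allocated. Throughout, $\nu:=n-1$, $k$ is a positive integer, and $e_i$ is the $i$-th unit vector. Agent $i$ has a non-negative additive valuation $v_i$ (for goods) or cost function $c_i$ (for chores) that is not identically zero. Except in Theorem~\ref{thm:noenvy}, these are normalized so that $v_i(\items)=1$ or $c_i(\items)=1$. An allocation of goods is $\PROP$ if every utility is at least $1/n$. An allocation of chores is $\beta$-$\PROP$ if every cost is at most $\beta/n$. We omit $\beta$ when it equals $1$. A function is \emph{increasing} if it is strictly increasing in each coordinate.

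An allocation with costs $u_1,\dots,u_n$ is $p$-optimal if it minimizes $(\frac1n\sum_iu_i^p)^{1/p}$, over fractional allocations for divisible chores and over integral allocations for indivisible chores. The case $p=0$ is the geometric mean, and for $p\le0$ the mean is $0$ if some $u_i=0$. For $p>0$, $p$-optimal allocations minimize $\sum_iu_i^p$ and are therefore $\PO$.

\begin{definition}
Let $\ialloc=(\ialloc_1,\dots,\ialloc_n)$ be an integral allocation of chores. The \emph{residual} $R_i$ is the cost of $\ialloc_i$ to agent $i$ after her $k$ costliest chores are removed; it is $0$ if $|\ialloc_i|\le k$. The allocation is
\begin{itemize}
\item $\beta$-$\EF k$ if $R_i\le\beta\,c_i(\ialloc_j)$ for all $i\ne j$;
\item $\avgEF k$ if $R_i\le\frac1\nu\sum_{j\ne i}c_i(\ialloc_j)$, that is, $c_i(\ialloc_i)+\nu R_i\le1$, for all $i$;
\item $\beta$-$\PROP k$ if $R_i\le\beta/n$ for all $i$.
\end{itemize}
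\end{definition}

Clearly $\EF k$ implies $\avgEF k$, which implies $\PROP k$. If $S$ is the removed set, $\avgEF k$ says that $c_i(\ialloc_i\setminus S)\le c_i(\items\setminus S)/n$. It is thus a version for chores of the notion $\PROP^*$ of Segal-Halevi and Suksompong~\cite{SHS}. We use one earlier result.

\begin{proposition}[{\cite[Theorem 12]{EPV}}]\label{prop:two}
For two agents with additive costs over indivisible chores, and $p\ge2$, every $p$-optimal allocation is $\EF1$.
\end{proposition}

Most of our lower bounds use the following family, which is obtained by subdividing a chore in the construction of~\cite[Theorem 9]{EPV}.

\begin{definition}
For an integer $m\ge1$ and $\gamma\in(0,1]$, the instance $\calI(m,\gamma)$ has $m$ \emph{common} chores and one \emph{extra} chore. Agent $1$ has cost $\gamma/m$ for each common chore and $1-\gamma$ for the extra chore. Every other agent has cost $1/m$ for each common chore and $0$ for the extra chore.
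\end{definition}

In a $\PO$ allocation of $\calI(m,\gamma)$, the extra chore adds nothing to anyone's cost.

\section{Allocating Goods}\label{sec:goods}

In this section goods are divisible, and $f$ is concave, increasing, and continuously differentiable on $(0,1]$. We define $f(0)$ and $f'(0)$ as limits, which may be infinite.

\begin{theorem}\label{thm:goods}
Every maximizer of $\sum_if(u_i)$ is $\PROP$, in every instance with $n$ agents, if and only if $yf'(y)\le\frac1nf'(\frac1n)$ for all $y\in[\frac1n,1]$.
\end{theorem}
\begin{proof}
Assume the condition, and suppose that the smallest utility in a maximizer is $u_i=x<1/n$. Moving towards the allocation that gives everything to $i$ cannot improve the objective, so
\[
(1-x)f'(x)\le\sum_{j\ne i:\ u_j>0}u_jf'(u_j).
\]
In particular $0<f'(x)<\infty$. Each term on the right is at most $f'(x)/n$. This follows from concavity if $u_j\le1/n$, and from the condition and concavity otherwise. Hence $1-x\le\nu/n$, a contradiction.

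Conversely, suppose the condition fails at $y>1/n$. For $x<1/n$ close to $1/n$, we have $(1-x)f'(x)\le\nu yf'(y)$ and $x>(1-y)/\nu$. Set $u=(x,y,\dots,y)$ and take $n$ goods. Agent $i$ values good $i$ at $u_i$ and every other good at $(1-u_i)/\nu$. For each good $j$, the quantity $f'(u_i)v_i(j)$ is largest at $i=j$. By concavity, giving good $j$ to agent $j$ for all $j$ is optimal, and it is not $\PROP$.
\end{proof}

For the $p$-mean, $yf'(y)$ is a positive multiple of $y^p$, so the condition becomes the threshold $p\le0$ of~\cite{EPV}.

\section{Allocating Chores}\label{sec:chores}

Section~\ref{sec:imposs} proves limits that hold for all objectives. Section~\ref{sec:div} treats divisible chores. Section~\ref{sec:indiv} shows that, for indivisible chores, $p$-means with $p\ge n$ reach the limits on $n$ from Section~\ref{sec:imposs}.

\subsection{Impossibilities for Normalized Objectives}\label{sec:imposs}

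\begin{theorem}\label{thm:noprop}
Let $F:[0,1]^n\to\mathbb R$ be continuous and increasing. For every $k$ there is an instance with indivisible chores in which no minimizer of $F$ is $\frac n{4k}$-$\PROP k$. In this instance no minimizer is $\PROP k$ if $n\ge4k$, and none is $\avgEF k$ if $n\ge4k-1$.
\end{theorem}
\begin{proof}
Let $m=2k$, and rename the agents so that $F(e_1/m)\le F(e_j/m)$ for all $j$. Consider $\calI(m,\gamma)$ with $\gamma>1/m$. Suppose the agents receive $\ell=(\ell_1,\dots,\ell_n)$ common chores, where $\ell_j\ge1$ for some $j\ne1$. Since $\sum_i\ell_i\ge2$, the objective is at least
\[
F(\ell/m)>F(e_j/m)\ge F(e_1/m).
\]
There are finitely many such $\ell$. So if $\gamma$ is close enough to $1/m$, then $F(\gamma e_1)$ is smaller than every such $F(\ell/m)$, and each minimizer gives all common chores to agent $1$. Then $R_1=\gamma/2>\frac1{4k}$ and $c_1(\ialloc_1)+\nu R_1=\gamma(n+1)/2>\frac{n+1}{4k}$.
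\end{proof}

The next theorem allows the objective to depend arbitrarily on each agent's multiset of chore costs. It therefore covers normalization by the total cost, the largest cost, or the maximin share. As in~\cite[Theorem 7]{EPV}, the proof compares two mirror-image instances. Here the additional agents make the two instances indistinguishable to any such normalization.

\begin{theorem}\label{thm:noenvy}
For all $n\ge3$ and $k$, there are two instances with indivisible chores such that each agent has the same multiset of costs in both, and the following holds. For every increasing function $F$ of the agents' disutilities, one of the two instances has no minimizer of $F$ that is $\beta$-$\EF k$, for any $\beta\ge1$.
\end{theorem}
\begin{proof}
Let $m=\nu k+1$, and take two sets $P$ and $Q$ of $m$ chores each. Agent $1$ has cost $1$ for each chore of $P$ and $m+1$ for each chore of $Q$. Agent $2$ has the reverse costs. In the first instance, all other agents have cost $1$ on $P$ and $0$ on $Q$. In the second, they have cost $0$ on $P$ and $1$ on $Q$.

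By symmetry, assume $F(me_1)\le F(me_2)$ and consider the first instance. The cost vector $me_1$ is feasible. If agent $2$ receives a chore of $P$, the objective is at least $F((m+1)e_2)>F(me_1)$. If she receives a chore of $Q$, the allocation is not $\PO$. So every minimizer gives her the empty bundle. Some other agent $i$ then receives more than $k$ chores of $P$, and $R_i>0=\beta\,c_i(\ialloc_2)$.
\end{proof}

\subsection{Divisible Chores}\label{sec:div}

\begin{theorem}\label{thm:char}
Let $\varphi:[0,1]\to\mathbb R$ be convex, increasing, and continuously differentiable. Every minimizer of $\sum_i\varphi(u_i)$ is $\PROP$, in every instance with $n$ agents and divisible chores, if and only if
\begin{equation}\label{eq:cond}
(1-\nu t)\,\varphi'(t)\le\tfrac1n\,\varphi'(\tfrac1n)\qquad\text{for all }t\in[0,\tfrac1n].
\end{equation}
\end{theorem}
\begin{proof}
Let $t=u_j$ be the smallest cost in a minimizer. Comparing with the equal split gives $t\le1/n$. Moving towards the allocation that gives everything to $j$ cannot improve the objective, so $\sum_\ell u_\ell\varphi'(u_\ell)\le\varphi'(t)$. The function $y\varphi'(y)$ is strictly increasing, so each term of the sum is at least $t\varphi'(t)$. Therefore
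\begin{equation}\label{eq:foc}
u_i\varphi'(u_i)\le(1-\nu t)\,\varphi'(t)\qquad\text{for every agent }i.
\end{equation}
Under~\eqref{eq:cond}, this gives $u_i\le1/n$.

Conversely, fix $t\in[0,1/n]$ with $\varphi'(t)>0$, and let $a=1-\nu t\ge t$. There is $x\in(0,a]$ with $x\varphi'(x)=a\varphi'(t)$. In $\calI(1,x/a)$, split the common chore in the shares $(a,t,\dots,t)$. The partial derivatives of the objective with respect to these shares all equal $\varphi'(t)$, so the split is optimal by convexity. Agent $1$ has cost $x$, which exceeds $1/n$ if~\eqref{eq:cond} fails at $t$.
\end{proof}

The function $t^{p-1}(1-\nu t)$ increases up to $t=\frac{p-1}{p\nu}$ and decreases afterwards. This point is below $1/n$ exactly when $p<n$. Hence, for $p>1$,
\begin{equation}\label{eq:rho}
\rho(n,p)^p=\max_{0\le t\le1/n}t^{p-1}(1-\nu t),\qquad\text{and}\qquad\rho(n,p)>\tfrac1n\iff p<n.
\end{equation}

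\begin{theorem}\label{thm:div}
For $n$ agents with divisible chores, and $p>1$, every $p$-optimal allocation is $n\rho(n,p)$-$\PROP$, and this factor is attained. In particular, $\PROP$ is guaranteed if and only if $p\ge n$.
\end{theorem}
\begin{proof}
Take $\varphi(y)=y^p$. The upper bound follows from~\eqref{eq:foc} and~\eqref{eq:rho}. For the lower bound, which is due to~\cite[Theorem 9]{EPV}, use the maximizer $t$ of~\eqref{eq:rho} in the construction above. Then $x=\rho(n,p)$, and the optimal split of the common chore is unique by strict convexity.
\end{proof}

\subsection{Indivisible Chores: Optimizing $p$-means}\label{sec:indiv}

We first prove four lemmas, in which $p>1$ is fixed. They reduce the problem to a single bundle, then to a bundle of equal chores, and finally to an inequality in one variable.

For $u\ge0$ and $0\le s\le x$, let
\[
h_{u,x}(s)=\big(u^p+x^p-(x-s)^p\big)^{1/p}-u .
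\]
Suppose an agent with total cost $x$ hands a chore that costs her $s$ to an agent with total cost $u$. The objective decreases exactly when the chore costs the recipient less than $h_{u,x}(s)$. The function $h_{u,x}$ is increasing and concave, and it vanishes at $0$. In particular, it is subadditive.

\begin{definition}
A finite list $(s_t)$ of positive numbers with sum $x$ is \emph{stable} if $\sum_th_{u,x}(s_t)\le1-\nu u$ for some $u\in[0,1/n]$.
\end{definition}

\begin{lemma}\label{lem:stable}
If $\ialloc$ is $p$-optimal and $c_i(\ialloc_i)>1/n$, then the positive costs $c_i(t)$, $t\in\ialloc_i$, form a stable list.
\end{lemma}
\begin{proof}
Rotating bundles along an envy cycle would lower the objective, so some agent $j$ envies nobody. Let $u=c_j(\ialloc_j)$. Every bundle costs $j$ at least $u$. Thus $u\le1/n$, $j\ne i$, and $c_j(\ialloc_i)\le1-\nu u$. Moving a chore $t$ from $i$ to $j$ does not lower the objective, so $c_j(t)\ge h_{u,x}(c_i(t))$ with $x=c_i(\ialloc_i)$. Now sum over $t\in\ialloc_i$.
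\end{proof}

For $\theta\in(0,1]$, define
\[
W_p(\theta)=\max_{0\le u\le1/n}\left(\frac{(u+(1-\nu u)\theta)^p-u^p}{1-(1-\theta)^p}\right)^{1/p},
\qquad
g_p(\theta)=\frac{\theta}{(1-(1-\theta)^p)^{1/p}} .
\]
Here $g_p(\theta)$ is the value at $u=0$, and $\sigma(p,k)=\max_{m>k}(1-k/m)\,g_p(1/m)$.

\begin{lemma}\label{lem:basic}
Let $(s_t)$ be a stable list with sum $x$.
\begin{enumerate}
\item[(a)] If its largest entry is $\theta x$, then $x\le W_p(\theta)$.
\item[(b)] Let $0<s'_t\le s_t$ for all $t$, and let $x'=\sum_ts'_t$. If $\lambda>0$ and $\lambda^p\le(x/x')^{p-1}$, then $(\lambda s'_t)$ is stable. In particular, $(s'_t)$ is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Concavity gives $h_{u,x}(s_t)\ge\frac{s_t}{\theta x}h_{u,x}(\theta x)$. Summing over $t$ gives $h_{u,x}(\theta x)\le(1-\nu u)\theta$, which rearranges to the claim.

(b) Since $x-y\ge\frac x{x'}(x'-y)$ for $y\ge0$,
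\[
x^p-(x-s_t)^p\ge p\int_0^{s'_t}(x-y)^{p-1}dy\ge\lambda^p\,p\int_0^{s'_t}(x'-y)^{p-1}dy=(\lambda x')^p-(\lambda x'-\lambda s'_t)^p .
\]
Hence $h_{u,\lambda x'}(\lambda s'_t)\le h_{u,x}(s_t)$ for all $t$.
\end{proof}

The next lemma shows that equal chores are the worst case.

\begin{lemma}\label{lem:equal}
Suppose that deleting the $k$ largest entries of a stable list leaves a sum $R>0$. Then $R\le(1-k/m)\,W_p(1/m)$ for some integer $m>k$.
\end{lemma}
\begin{proof}
Let $s_0$ be the $(k+1)$-st largest entry, and lower the $k$ largest entries to $s_0$. By Lemma~\ref{lem:basic}(b) the new list is stable, say with parameter $u$. Write its sum as $R+ks_0=qs_0+w_0$, where $q>k$ is an integer and $0\le w_0<s_0$. For $s$ in the interval $J=[\frac R{q-k+1},\frac R{q-k}]$, which contains $s_0$, put
\[
x=R+ks,\qquad w=R-(q-k)s\in[0,s],\qquad Q(s)=q\,h_{u,x}(s)+h_{u,x}(w).
\]
The list consisting of $q$ copies of $s_0$ and one copy of $w_0$ majorizes our list, after padding with zeros. Concavity therefore gives $Q(s_0)\le1-\nu u$.

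We claim that $Q$ attains its minimum over $J$ at an endpoint. Write $Q=qz_1+z_2-(q+1)u$, where
\[
z_i^p=u^p+x^p-y_i^p,\qquad y_1=R+(k-1)s,\qquad y_2=qs .
\]
In the interior of $J$ we have $0<y_i<x$, so $z_i>0$. With primes denoting derivatives in $s$, let $\xi=x'/x>0$ and $\eta_i=y_i'/y_i$. Then $0\le\eta_1<1/s=\eta_2$. Since $x$ and $y_i$ are affine in $s$, differentiation gives $z_i^{p-1}z_i'=x^p\xi-y_i^p\eta_i$ and
\[
\frac{z_i^{p-1}z_i''}{p-1}\le x^p\xi^2-y_i^p\eta_i^2=(\xi+\eta_i)\,z_i^{p-1}z_i'-\xi\eta_i\,(x^p-y_i^p).
\]
So $z_i''\le(p-1)(\xi+\eta_i)z_i'$, with strict inequality for $i=2$. Also $z_1'>0$, because $kx^{p-1}>(k-1)y_1^{p-1}$. At an interior critical point of $Q$ we have $z_2'=-qz_1'$, and hence
\[
Q''<(p-1)\,q\,z_1'\,(\eta_1-\eta_2)<0 .
\]
Thus $Q$ has no interior local minimum, which proves the claim.

It follows that $Q\le1-\nu u$ at an endpoint of $J$, where $w=0$ or $w=s$. So for some $m\in\{q,q+1\}$, the list of $m$ copies of $R/(m-k)$ is stable. Apply Lemma~\ref{lem:basic}(a) to this list.
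\end{proof}

It remains to bound $W_p$. Since $1-e^{-1}>1/1.6$, we have
\begin{equation}\label{eq:g}
g_p(\theta)\le1.6^{1/n}\,\theta\qquad\text{for all }p\ge n\text{ and }\theta\in[1/\nu,1].
\end{equation}

\begin{lemma}\label{lem:W}
Let $p\ge2$ and $\theta\in(0,1)$, and let $\kappa\ge1$ be real.
\begin{enumerate}
\item[(a)] If $\theta\ge1/\nu$, then $W_p(\theta)=g_p(\theta)$.
\item[(b)] If $\theta\le1/\nu$, then $(1-\kappa\theta)W_p(\theta)\le\max\big\{\rho(n,p),\ (1-\kappa/\nu)\,g_{\min\{p,n\}}(1/\nu)\big\}$.
\item[(c)] If $p\ge n$ and $4\kappa\ge n+0.6$, then $(1-\kappa\theta)W_p(\theta)\le1/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in[0,1/n]$, let $z=u+(1-\nu u)\theta=\theta+bu$, where $b=1-\nu\theta$. Note that $z>u$.

(a) Here $b\le0$, so $z^p-u^p\le\theta^p$, with equality at $u=0$.

(b) We distinguish two cases.

\paragraph{Case 1. $p\le n$.} Let $p^*=p/(p-1)$ and $G=(z^p-u^p)^{1/p}$. H\"older's inequality gives
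\[
bu+(1-b^{p^*})^{1/p^*}G\le(u^p+G^p)^{1/p}=\theta+bu.
\]
So $G\le\theta\,(1-b^{p^*})^{-1/p^*}$, and therefore $W_p(\theta)\le1/D(\theta)$, where
\begin{equation}\label{eq:D}
D(\theta)=\left(\frac{1-(1-\theta)^p}{\theta}\right)^{1/p}\left(\frac{1-(1-\nu\theta)^{p^*}}{\theta}\right)^{1/p^*}.
\end{equation}
This function extends continuously to $[0,1/\nu]$, with $D(0)=p^{1/p}(p^*\nu)^{1/p^*}=1/\rho(n,p)$ and $D(1/\nu)=1/g_p(1/\nu)$. Lemma~\ref{lem:concave} in Appendix~\ref{app} shows that $D$ is concave. Let $B>0$ be the claimed bound. The concave function $B\,D(\theta)-(1-\kappa\theta)$ is non-negative at both ends of $[0,1/\nu]$, and hence on the whole interval.

\paragraph{Case 2. $p>n$.} Let $x=\max\{W_n(\theta),\frac1{n(1-\theta)}\}$ and $y=(1-\theta)x$. For every $u\in[0,1/n]$ we have $y\ge u$ and $x^n-y^n\ge z^n-u^n$. Since $t\mapsto t^{p/n}$ is convex and increasing, it follows that $x^p-y^p\ge z^p-u^p$. So $W_p(\theta)\le x$. Since $\kappa\ge1$, we get $(1-\kappa\theta)W_p(\theta)\le\max\{\frac1n,(1-\kappa\theta)W_n(\theta)\}$. Now apply Case 1 with exponent $n$.

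\medskip
(c) By (a), (b), and~\eqref{eq:g}, the left side is at most the larger of $1/n$ and
\[
1.6^{1/n}\max_{\eta\in\mathbb R}\eta(1-\kappa\eta)=\frac{1.6^{1/n}}{4\kappa}\le\frac{1+0.6/n}{n+0.6}=\frac1n.\qedhere
\]
\end{proof}

We can now compute the approximation factor. Let $\beta^*(n,p,k)$ be the supremum of $nR_i$ over all instances with $n$ agents and indivisible chores, all $p$-optimal allocations, and all agents $i$.

\begin{theorem}\label{thm:ratio}
For all $n\ge2$, $k\ge1$, and $p\ge2$,
\[
\beta^*(n,p,k)=n\max\{\rho(n,p),\ \sigma(p,k)\}.
\]
For $1<p<2$, we have $n\max\{\rho,\sigma\}\le\beta^*\le n(\rho^p+\sigma^p)^{1/p}$. The lower bounds hold however ties between $p$-optimal allocations are broken.
\end{theorem}
\begin{proof}
Write $\Delta_m=m^p-(m-1)^p$. This sequence is increasing, and $\Delta_1=1$. Taking $m=2k$ in~\eqref{eq:rhosigma} shows that $\sigma>\frac1{4k}$.

\paragraph{Lower bounds.} Consider $\calI(m,\gamma)$ with $m>k$ and $\gamma<\Delta_m^{-1/p}$. Suppose agent $1$ starts with all common chores and gives away $\ell\ge1$ of them. Her term of $\sum_iu_i^p$ falls by at most $\ell\gamma^p\Delta_m/m^p<\ell/m^p$, while the other terms rise by at least $\ell/m^p$ in total. So she holds all common chores in every $p$-optimal allocation, and $R_1=\gamma(1-k/m)$. Letting $\gamma$ tend to $\Delta_m^{-1/p}$ and maximizing over $m$ gives $\beta^*\ge n\sigma$.

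Next, fix the value of $\gamma$ from the tight instance of Theorem~\ref{thm:div}, and let $m\to\infty$ in $\calI(m,\gamma)$. By compactness and continuity, the optimal shares of the common chores converge to the unique optimal fractional split. Hence $R_1\to\rho$, and $\beta^*\ge n\rho$.

\paragraph{Upper bounds.} Since $\rho\ge1/n$, we only need to consider agents with $R_i>1/n$. By Lemmas~\ref{lem:stable} and~\ref{lem:equal}, it suffices to bound $T=(1-k\theta)W_p(\theta)$ for $\theta=1/m$ and integers $m>k$.

Let $p\ge2$. If $m\le\nu$, then $T\le\sigma$ by Lemma~\ref{lem:W}(a). If $m>\nu$, there are three possibilities.
\begin{itemize}
\item If $p\le n$, Lemma~\ref{lem:W}(b) gives $T\le\max\{\rho,\sigma\}$. Indeed, $(1-k/\nu)g_p(1/\nu)$ is either non-positive or one of the terms that define $\sigma$.
\item If $p>n$ and $n\le4k-1$, then $T\le1/n$ by Lemma~\ref{lem:W}(c).
\item If $p>n$ and $n\ge4k$, then $n\ge4$ and $k/\nu\le1/3$. By~\eqref{eq:g} and the inequality $1.6<(9/8)^4$,
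\[
\Big(1-\frac k\nu\Big)g_n\Big(\frac1\nu\Big)\le\frac{1.6^{1/4}}k\cdot\frac k\nu\Big(1-\frac k\nu\Big)<\frac9{8k}\cdot\frac29=\frac1{4k}<\sigma .
\]
So Lemma~\ref{lem:W}(b) again gives $T\le\max\{\rho,\sigma\}$.
\end{itemize}

Finally, let $1<p<2$. Integrating $(u+s)^{p-1}\le u^{p-1}+s^{p-1}$ over $s\in[0,d]$ gives $(u+d)^p-u^p\le pu^{p-1}d+d^p$. For $d=(1-\nu u)\theta$, this is at most $p\theta\rho^p+\theta^p$ by~\eqref{eq:rho}. Also $1-(1-\theta)^p\ge p\theta(1-\theta)^{p-1}\ge p\theta(1-k\theta)^p$. Therefore $T^p\le\rho^p+\big((1-k\theta)g_p(\theta)\big)^p\le\rho^p+\sigma^p$.
\end{proof}

As $p\to\infty$, the factor $\beta^*$ tends to $\max\{1,\frac n{4k}\}$. Indeed, $\Delta_m\ge m^{p-1}$, so for $p\ge2$ the terms of $\sigma$ with $m\ge16k^2$ are at most $\frac1{4k}$. Each of the finitely many other terms tends to $\frac1m(1-\frac km)\le\frac1{4k}$. Thus $p$-means approach the bound that Theorem~\ref{thm:noprop} imposes on all objectives.

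We now prove our main theorem.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $k\ge1$, and $p\in\mathbb R$, and consider all instances with $n$ agents and additive costs over indivisible chores.
\begin{enumerate}
\item[(i)] Every $p$-optimal allocation is $\PROP k$ if and only if $p\ge n$ and $n\le4k-1$.
\item[(ii)] Every $p$-optimal allocation is $\avgEF k$ if and only if $p\ge n$ and $n\le4k-2$.
\end{enumerate}
In these ranges, every $p$-optimal allocation is also $\PO$.
\end{theorem}
\begin{proof}
We begin with necessity. For $p\le1$, take identical agents and $2k+1$ identical chores. Giving all chores to one agent is $p$-optimal and is not $\PROP k$. For $1<p<n$, Theorem~\ref{thm:ratio} gives $\beta^*\ge n\rho>1$. For $p\ge n$, the conditions on $n$ are necessary by Theorem~\ref{thm:noprop}.

Sufficiency in (i) follows from Lemmas~\ref{lem:stable}, \ref{lem:equal}, and~\ref{lem:W}(c) with $\kappa=k$. Sufficiency in (ii) for $n=2$ follows from Proposition~\ref{prop:two}. So let $3\le n\le4k-2$ and $p\ge n$; in particular, $k\ge2$. Suppose that in a $p$-optimal allocation some agent has cost $x$ and residual $R$ with
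\[
x+\nu R>1 .
\]
Then $R>0$ and $x>1/n$. By Lemma~\ref{lem:stable}, her positive chore costs form a stable list. We reach a contradiction in each of two cases.

\paragraph{Case 1. $x\le(p-1)\nu R$.} Lower the $k$ largest entries to the $(k+1)$-st largest entry $s$. The new sum is $x'=R+ks\le x$. Let $\lambda=(x+\nu R)/(x'+\nu R)$. The function $y^{p-1}/(y+\nu R)^p$ is increasing for $0<y\le(p-1)\nu R$, so $\lambda^p\le(x/x')^{p-1}$. The two parts of Lemma~\ref{lem:basic} now give $\lambda x'\le W_p(\theta)$, where $\theta=s/x'<1$.

Let $\kappa=k\nu/n\ge4/3$. For $n\ge5$ we have $4\kappa\ge(n+2)(n-1)/n\ge n+0.6$. For $n=3$ and $n=4$ we have $4\kappa\ge16/3>n+0.6$. Since $R=(1-k\theta)x'$, Lemma~\ref{lem:W}(c) yields
\[
x+\nu R=\lambda(x'+\nu R)=n\lambda x'(1-\kappa\theta)\le n(1-\kappa\theta)W_p(\theta)\le1,
\]
a contradiction.

\paragraph{Case 2. $x>(p-1)\nu R$.} Here $\delta:=R/x<\nu^{-2}\le1/4$. Stability and subadditivity give $h_{u,x}(x-R)+h_{u,x}(R)\le1-\nu u$. We have $\nu\ge2$ and $h_{u,x}(s)+u\ge(x^p-(x-s)^p)^{1/p}$, so
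\[
x(1-\delta^p)^{1/p}+x\big(1-(1-\delta)^p\big)^{1/p}\le1 .
\]
Since $p\ge3$, the first term is at least $x(1-\delta^3)\ge x-R/16$. The second term is at least
\[
x\delta^{1/3}=R\,\delta^{-2/3}\ge\nu^{4/3}R\ge\tfrac54\nu R .
\]
Their sum is at least $x+\nu R>1$, a contradiction.
\end{proof}

\section{Conclusion}

We determined when normalized $p$-means divide chores proportionally, either exactly or up to $k$ chores. Among continuous, increasing objectives of the normalized disutilities, those with $p\ge n$ need the smallest possible $k$. Two questions remain. The first is the exact value of $\beta^*(n,p,k)$ for $1<p<2$, where Appendix~\ref{app} shows that the formula of Theorem~\ref{thm:ratio} can fail. The second is whether $\EF1$ and $\PO$ allocations, which exist by~\cite{Mah}, optimize some natural objective. By Theorem~\ref{thm:noenvy}, such an objective cannot be an increasing function of separately normalized disutilities.

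\appendix
\section{Proofs Deferred from Section~\ref{sec:chores}}\label{app}

\begin{lemma}\label{lem:concave}
For $2\le p\le n$, the function $D$ in~\eqref{eq:D} is concave on $[0,1/\nu]$.
\end{lemma}
\begin{proof}
By continuity, it suffices to show that $D''(\theta)\le0$ for $0<\theta<1/\nu$. For $a>0$ and $0<\tau<1$, let
\[
M_a(\tau)=\Big(\int_0^1(1-\tau s)^a\,ds\Big)^{1/a}.
\]
Let $Y_{a,\tau}=S/(1-\tau S)$, where $S\in[0,1]$ is random with density proportional to $(1-\tau s)^a$. Differentiating under the integral gives
\[
M_a'/M_a=-\mathbb E\,Y_{a,\tau},\qquad M_a''/M_a=(a-1)\operatorname{Var}Y_{a,\tau}.
\]
Put $r=p-1\in[1,\nu]$. Then $D(\theta)$ is a positive constant times $M_r(\theta)^{r/p}M_{1/r}(\nu\theta)^{1/p}$, and these two exponents sum to $1$. Let $E_1,V_1$ be the mean and variance of $Y_{r,\theta}$, and let $E_2,V_2$ be those of $Y_{1/r,\nu\theta}$. We obtain
\begin{equation}\label{eq:D2}
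p\,\frac{D''}{D}=r(r-1)V_1-\frac{r-1}r\,\nu^2V_2-\frac r{r+1}(\nu E_2-E_1)^2 .
\end{equation}
This is non-positive if $r=1$. Otherwise $\nu\ge2$. Let $L=1/(1-\theta)$, so that $(1-\nu\theta/2)^{-1}\ge L$. We bound the three terms in turn.

\emph{First, $V_1\le L^2/9$.} The density of $Y_{r,\theta}$ on $[0,L]$ is proportional to $(1+\theta y)^{-r-2}$, which is decreasing. Its distribution is therefore a mixture of uniform distributions on intervals $[0,\ell]$ with $\ell\le L$. Under each of them, the mean of $(y-L/3)^2$ is $\ell(\ell-L)/3+L^2/9\le L^2/9$.

\emph{Second, $V_2\ge L^2/12$.} Let $\tau=\nu\theta$ and $I=\int_0^1(1-\tau s)^{1/r}ds\le1$. Expressing the variance through two independent copies gives
\begin{align*}
V_2&=\frac1{I^2}\int_0^1\!\!\int_0^1\frac{(s-t)^2}2\big[(1-\tau s)(1-\tau t)\big]^{1/r-2}\,ds\,dt\\
&\ge\int_0^1\!\!\int_0^1\frac{(s-t)^2}2\Big(1-\tau\,\frac{s+t}2\Big)^{-2}ds\,dt\tag{$1/r\le1$ and AM--GM}\\
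&\ge\frac1{12}\Big(1-\frac\tau2\Big)^{-2}\ge\frac{L^2}{12}.\tag{Jensen}
\end{align*}
In the last line we used that the weight $(s-t)^2/2$ has total mass $1/12$, and that the weighted mean of $(s+t)/2$ is $1/2$.

\emph{Third, $E_1\le L/2\le E_2$.} We have $\mathbb E\,Y_{a,\tau}=\bar s/(1-\tau\bar s)$, where $\bar s$ is the mean of the density on $[0,1]$ proportional to $(1-\tau s)^{a-1}$. By monotonicity of this density, $\bar s\le1/2$ if $a\ge1$ and $\bar s\ge1/2$ if $a\le1$. Hence $E_1\le\frac12(1-\theta/2)^{-1}\le L/2$ and $E_2\ge\frac12(1-\nu\theta/2)^{-1}\ge L/2$.

Substituting these bounds into~\eqref{eq:D2} and using $\nu\ge r$, we get
\[
p\,\frac{D''}D\le L^2\left(\frac{r(r-1)}9-\frac{r(r-1)}{12}-\frac{r(\nu-1)^2}{4(r+1)}\right)=\frac{rL^2}{36(r+1)}\Big(r^2-1-9(\nu-1)^2\Big).
\]
This is negative, because $r^2-1\le\nu^2-1\le3(\nu-1)^2$ for $\nu\ge2$.
\end{proof}

Finally, we show that the hypothesis $p\ge2$ in Theorem~\ref{thm:ratio} cannot be weakened to $p>1$.

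\begin{proposition}
For all $p>1$ sufficiently close to $1$, we have $\beta^*(6,p,2)>6\max\{\rho(6,p),\sigma(p,2)\}$.
\end{proposition}
\begin{proof}
Let $p=1+\varepsilon$, $m=\lceil7/\varepsilon\rceil$, and $\gamma^p=\Delta_2/\Delta_m$. In $\calI(m+5,\gamma)$, give $m$ common chores to agent $1$ and one to each other agent. In units of $(m+5)^{-p}$, an agent's $\ell$-th common chore adds $\gamma^p\Delta_\ell$ to $\sum_iu_i^p$ if she is agent $1$, and $\Delta_\ell$ otherwise. All increments used by this allocation are at most $\Delta_2$, and all unused ones are at least $\Delta_2$. The allocation is therefore $p$-optimal, and $R_1=\gamma\frac{m-2}{m+5}$.

We have $p(\ell-1)^\varepsilon\le\Delta_\ell\le p\ell^\varepsilon$ and $\ln\Delta_2=\varepsilon\ln4+o(\varepsilon)$. Also $\ln(1-2/\ell)\le-2/(\ell-1)$ for $\ell>2$. As $\varepsilon\to0$, these estimates give
\begin{align*}
p\ln R_1&=\varepsilon\ln\varepsilon-\big(2+\ln\tfrac74\big)\varepsilon+o(\varepsilon),\\
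p\ln\rho(6,p)&=\varepsilon\ln\varepsilon-(1+\ln5)\,\varepsilon+o(\varepsilon),\\
p\ln\sigma(p,2)&\le-\ln p+\max_{y>0}\big(-2/y-\varepsilon\ln y\big)=\varepsilon\ln\varepsilon-(2+\ln2)\,\varepsilon+o(\varepsilon).
\end{align*}
The claim follows from $2+\ln\frac74<1+\ln5<2+\ln2$.
\end{proof}

\end{document}
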